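\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Qurves and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Bruyn proved that the {\em one-quiver setting} of a {\em qurve} $A$ (a finitely
generated quasi-free algebra) determines the dimension vectors of the simple
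$A$-modules and the local quiver settings of all semi-simple ones. His proof rests on
Luna's slice theorem and on the Le Bruyn--Procesi classification of simple dimension
vectors of quivers. We give a proof which needs neither: it consists of one dimension
count over a Grassmannian and a few lines of combinatorics. It is valid in every
characteristic and yields the Le Bruyn--Procesi classification as a special case. An
appendix derives the equivariant \'etale local model of $\rep_n A$ from a tangent space
computation.
\end{abstract}

\section{Qurves and local quivers}

Throughout, $\ell$ is an algebraically closed field of arbitrary characteristic, and
modules are left modules of finite dimension over $\ell$.

\begin{definition}
A {\em qurve} is a finitely generated $\ell$-algebra $A$ whose bimodule of
differentials $\Omega^1 A = \ker(A \otimes A \to A)$ is projective. Equivalently,
algebra maps out of $A$ lift through quotients by nilpotent ideals
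\cite{CuntzQuillen}.
\end{definition}

We fix a qurve $A$ with generators $x_1,\hdots,x_m$ and use the terminology of
\cite{Qurves}. The scheme $\rep_n A$ has as its points over a commutative algebra $C$
the algebra maps $A \to M_n(C)$. These lift through $M_n(C) \to M_n(C/I)$ for $I$
nilpotent, so $\rep_n A$ is smooth. It is therefore a finite disjoint union of
irreducible $GL_n$-stable varieties $\rep_{\alpha} A$. The labels $\alpha$ are called
{\em dimension vectors}. We put $|\alpha| = n$, and write $[M] = \alpha$ if the module
$M$ lies in $\rep_{\alpha} A$. We call $\alpha$ {\em simple} if $\alpha = [S]$ for some
simple module $S$.

Products of connected varieties are connected, so the rule $[U]+[V] = [U \oplus V]$
turns the set $\comp(A)$ of dimension vectors into a commutative monoid. For a
submodule $U \subset M$ we have
\[
[M] = [U] + [M/U],
\]
because scaling the off-diagonal block of $M$ by $t \in \ell$ joins $M$ to
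$U \oplus M/U$. Let $\{ \beta_i \}$ be the (possibly infinite) set of non-zero elements
of $\comp(A)$ which are not a sum of two non-zero elements. They generate $\comp(A)$,
by induction on $|\alpha|$, and the formula shows that every module in
$\rep_{\beta_i} A$ is simple.

\begin{definition}
Let $M = T_1^{\oplus e_1} \oplus \hdots \oplus T_l^{\oplus e_l}$ with the $T_r$ simple
and pairwise non-isomorphic. Its {\em local quiver setting} consists of the quiver
$Q_M$ with vertices $1,\hdots,l$ and $\dim \Ext^1_A(T_r,T_s)$ arrows from $r$ to $s$,
together with the vector $\alpha_M = (e_1,\hdots,e_l)$.
\end{definition}

The main theorem of \cite{Qurves} (Theorem~3 there, with Propositions~6 and~7; an
earlier version is in \cite{OneQuiver}) says that in characteristic zero a single
quiver on the vertex set $\{ \beta_i \}$ determines all simple dimension vectors and
all local quiver settings. Le Bruyn moves the problem to a path algebra by Luna's slice
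theorem \cite{Luna}, and then applies two results of \cite{LBProcesi}: the
classification of simple dimension vectors of a quiver, and the computation of the
local quivers of nearby points. Domokos and Zubkov \cite{DomokosZubkov} extended
\cite{LBProcesi} to positive characteristic, again by invariant theory.

We will reach this result, as theorem~\ref{main}, by working with $A$ directly. The
geometric tools are the completeness of Grassmannians and the theorem on the dimension
of fibres. No slices, quotient varieties or results on quiver representations are used.

\section{The Euler form}

For modules $M$ and $N$, let $\Der(M,N)$ be the space of derivations from $A$ to the
bimodule $\Hom_{\ell}(M,N)$. These are exactly the upper right blocks of the block
upper triangular representations with diagonal $(N,M)$, and there is the standard exact
sequence
\begin{equation} \label{four}
0 \to \Hom_A(M,N) \to \Hom_{\ell}(M,N) \to \Der(M,N) \to \Ext^1_A(M,N) \to 0.
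\end{equation}
We identify a derivation $d$ with $(d(x_1),\hdots,d(x_m)) \in \Hom_{\ell}(M,N)^m$.

\begin{proposition} \label{euler}
The number $\dim \Hom_A(M,N) - \dim \Ext^1_A(M,N)$ has a constant value
$\chi(\alpha,\beta)$ on $\rep_{\alpha} A \times \rep_{\beta} A$, and the spaces
$\Der(M,N)$ form a vector bundle of rank $|\alpha||\beta| - \chi(\alpha,\beta)$ on this
variety. The form $\chi$ is bi-additive, and
\[
\dim \rep_{\alpha} A = |\alpha|^2 - \chi(\alpha,\alpha).
\]
\end{proposition}

\begin{proof}
The bimodule $\Omega^1 A$ represents derivations and is generated by the differentials
of $x_1,\hdots,x_m$. The resulting surjection from the free bimodule of rank $m$
splits. Hence there is an idempotent $m \times m$ matrix $p$ over $A \otimes A^{op}$
such that, for every bimodule $W$, the derivations $A \to W$ form the image of $p$
acting on $W^m$.

For $W = \Hom_{\ell}(M,N)$ this action is an idempotent linear map whose entries are
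regular functions of $(M,N)$. The ranks of $p$ and of $1-p$ are lower semicontinuous
with constant sum, so both are constant, and the images of $p$ form a vector bundle.
The first sentence now follows from (\ref{four}). Bi-additivity is clear from direct
sums. Finally, $\Der(M,M)$ is the tangent space at $M$ to the smooth variety
$\rep_{\alpha} A$.
\end{proof}

In \cite{Qurves} this constancy is first shown on simple modules, and is obtained in
general only after the slice argument. For virtually free groups the form is computed
in \cite[\S 3.2]{Korthauer}. Bundles of derivations also occur in the proof of
\cite[Thm.~1.3(ii)]{CrawleySchroer}.

\begin{lemma} \label{many}
If $\beta$ is simple and $\chi(\beta,\beta) \leq 0$, then $\rep_{\beta} A$ contains
infinitely many non-isomorphic simple modules. In particular, for every module $V$
there is an $S \in \rep_{\beta} A$ with $\Hom_A(S,V) = 0$, and so
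$\chi(\beta,[V]) \leq 0$.
\end{lemma}

\begin{proof}
Put $n = |\beta|$. A representation $A \to M_n(\ell)$ is simple if and only if it is
surjective, which is an open condition. So the simples form a non-empty open subset of
$\rep_{\beta} A$, of dimension at least $n^2$. Orbits have dimension less than $n^2$,
as scalars act trivially, so this subset contains infinitely many of them. Now take for
$S$ a simple which is not a composition factor of $V$.
\end{proof}

\section{Submodules}

For $\alpha = \beta + \gamma$, let $\sub(\beta,\gamma) \subset \rep_{\alpha} A$ be the
set of modules $M$ having a submodule $W$ with $[W] = \beta$ and $[M/W] = \gamma$. We
estimate its size by the count which Schofield made for quivers in
\cite[\S 3]{Schofield}. Closedness and part (2) below can also be deduced from
\cite[Thm.~1.3]{CrawleySchroer}, where arbitrary finitely generated algebras are
treated using deformation theory.

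\begin{proposition} \label{count}
The set $\sub(\beta,\gamma)$ is closed in $\rep_{\alpha} A$. Moreover:
\begin{enumerate}
\item If $\sub(\beta,\gamma) = \rep_{\alpha} A$, then $\chi(\beta,\gamma) \geq 0$.
\item If $\Ext^1_A(U,V) = 0$ for some $U \in \rep_{\beta} A$ and
$V \in \rep_{\gamma} A$, then $\sub(\beta,\gamma) = \rep_{\alpha} A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b = |\beta|$ and $c = |\gamma|$. Let $\Gr$ be the Grassmannian of $b$-dimensional
subspaces of $\ell^{b+c}$, and let $Z \subset \rep_{\alpha} A \times \Gr$ be the set of
pairs $(M,W)$ as above. The fibre $F$ of $Z$ over $\ell^b \oplus 0 \in \Gr$ is the
closed set of block upper triangular representations with diagonal
$(U,V) \in \rep_{\beta} A \times \rep_{\gamma} A$. It is the total space of the vector
bundle with fibres $\Der(V,U)$, hence irreducible. Over each standard chart of $\Gr$, a
base change depending regularly on $W$ identifies $Z$ with the product of $F$ and the
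chart. So $Z$ is closed and irreducible, and by proposition~\ref{euler}
\[
\begin{split}
\dim Z &= bc + (b^2 - \chi(\beta,\beta)) + (c^2 - \chi(\gamma,\gamma))
 + (bc - \chi(\gamma,\beta)) \\
&= \dim \rep_{\alpha} A + \chi(\beta,\gamma).
\end{split}
\]
The image of $Z$ in $\rep_{\alpha} A$ is $\sub(\beta,\gamma)$. It is closed because
$\Gr$ is complete, and (1) follows from the formula.

For (2), consider the fibre of $Z$ over $M = U \oplus V$. The subspaces complementary
to $V$ are open in $\Gr$ and are the graphs of the linear maps $U \to V$. A graph is a
submodule exactly when the map is $A$-linear, and it is then isomorphic to $U$ with
quotient $V$. So the fibre has an open subset isomorphic to $\Hom_A(U,V)$, which by
assumption has dimension $\chi(\beta,\gamma)$. Every component of a fibre has dimension
at least $\dim Z - \dim \sub(\beta,\gamma)$. Hence
$\dim \sub(\beta,\gamma) \geq \dim \rep_{\alpha} A$, and (2) follows because
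$\rep_{\alpha} A$ is irreducible.
\end{proof}

\section{The one-quiver}

\begin{definition}[{\cite[\S 6]{Qurves}}]
The {\em one-quiver} $Q_1(A)$ has a vertex $i$ for each generator $\beta_i$, and
$\delta_{ij} - \chi(\beta_i,\beta_j)$ arrows from $i$ to $j$. The {\em one-dimension
vector} is $\alpha_1(A) = (|\beta_i|)_i$.
\end{definition}

Fix a module $S_i \in \rep_{\beta_i} A$ for each vertex. These modules are simple and
pairwise non-isomorphic, so the number of arrows from $i$ to $j$ is
$\dim \Ext^1_A(S_i,S_j)$.

By a {\em vector} we mean a finitely supported family $\epsilon = (\epsilon_i)_i$ in
$\N$. We write $\supp(\epsilon)$ for the full subquiver on the vertices with
$\epsilon_i > 0$, and $\delta_i$ for the unit vector at $i$. Put
\[
M_{\epsilon} = \bigoplus_i S_i^{\oplus \epsilon_i} \qquad \text{and} \qquad
[\epsilon] = [M_{\epsilon}] = \sum_i \epsilon_i \beta_i.
\]
Every dimension vector has the form $[\epsilon]$, in general for several $\epsilon$. By
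bi-additivity, $\chi$ pulls back to the Euler form $\chi_1$ of the quiver $Q_1(A)$:
\begin{equation} \label{pullback}
\chi([\epsilon],[\eta]) = \chi_1(\epsilon,\eta)
= \sum_i \epsilon_i \eta_i - \sum_{i \to j} \epsilon_i \eta_j.
\end{equation}
Here and below, a sum over $i \to j$ has one term for each arrow.

\begin{definition}
A non-zero vector $\epsilon$ is {\em admissible} if it is a unit vector, or if
$\Gamma = \supp(\epsilon)$ satisfies the following conditions.
\begin{itemize}
\item[(a)] $\Gamma$ is strongly connected.
\item[(b)] $\chi_1(\delta_i,\epsilon) \leq 0$ and $\chi_1(\epsilon,\delta_i) \leq 0$
for all vertices $i$ of $\Gamma$.
\item[(c)] If $\Gamma$ is a single oriented cycle (possibly one loop), then
$\epsilon_i = 1$ for all vertices $i$ of $\Gamma$.
\end{itemize}
\end{definition}

These are the conditions found for quivers in \cite{LBProcesi}. The unit vectors at
vertices without loops have to be listed separately, as is pointed out in
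\cite[\S 5]{Gosmann}. The next proof is the step which, as far as we know, is new. Its
idea is that a type of submodule present in the general module is also present in
$M_{\epsilon}$, where all submodules are visible.

\begin{proposition} \label{simple}
For a non-zero vector $\epsilon$, the dimension vector $[\epsilon]$ is simple if and
only if $\epsilon$ is admissible.
\end{proposition}

\begin{proof}
This is clear for unit vectors, so assume that $\epsilon$ is not one. Put
$\alpha = [\epsilon]$ and $\Gamma = \supp(\epsilon)$.

\smallskip
{\em Admissible implies simple.} Suppose that (a), (b) and (c) hold and that $\alpha$
is not simple. Then $\rep_{\alpha} A$ is covered by the finitely many closed sets
$\sub(\beta,\gamma)$ with $\beta$ simple and $\gamma \neq 0$. Being irreducible, it
equals one of them, and for this one $\chi(\beta,\gamma) \geq 0$ by
proposition~\ref{count}(1). In particular $M_{\epsilon} \in \sub(\beta,\gamma)$. A
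submodule of the semi-simple module $M_{\epsilon}$ is isomorphic to some $M_{\eta}$,
with quotient $M_{\epsilon - \eta}$. So we have
\[
\epsilon = \eta + \zeta \qquad \text{with} \qquad [\eta] \text{ simple}, \quad
\zeta \neq 0, \quad \chi_1(\eta,\zeta) \geq 0.
\]
By (b), $\chi_1(\eta,\eta) = \chi_1(\eta,\epsilon) - \chi_1(\eta,\zeta) \leq 0$, so
lemma~\ref{many} gives $\chi_1(\eta,\delta_j) \leq 0$ for all $j$. Since
$\sum_j \zeta_j \chi_1(\eta,\delta_j) \geq 0$, every $j$ with $\zeta_j > 0$ satisfies
$\chi_1(\eta,\delta_j) = 0$, and hence also
$\chi_1(\zeta,\delta_j) = \chi_1(\epsilon,\delta_j) \leq 0$. Written out,
\begin{equation} \label{balance}
\eta_j = \sum_{i \to j} \eta_i \qquad \text{and} \qquad
\zeta_j \leq \sum_{i \to j} \zeta_i \qquad \text{whenever } \zeta_j > 0,
\end{equation}
where the sums run over the arrows ending in $j$.

If $\eta$ vanishes at a vertex $j$ of $\Gamma$, then $\zeta_j > 0$, and by the equality
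in (\ref{balance}) $\eta$ vanishes at all predecessors of $j$. By (a) this would force
$\eta = 0$. So $\eta$ is positive on all of $\Gamma$.

By the inequality in (\ref{balance}), every vertex of $\supp(\zeta)$ has a predecessor
in $\supp(\zeta)$. So $\supp(\zeta)$ contains an oriented cycle $C$ without repeated
vertices. Add up the equalities in (\ref{balance}) over the vertices of $C$. The arrows
of $C$ already contribute the whole of the left hand side. As $\eta$ is positive, no
other arrow of $\Gamma$ ends in a vertex of $C$, and (a) gives $\Gamma = C$. But
$\epsilon_j = \eta_j + \zeta_j \geq 2$ on $C$, contradicting (c).

\smallskip
{\em Simple implies admissible.} Let $T \in \rep_{\alpha} A$ be simple. For $i$ in
$\Gamma$ we have $\dim S_i < \dim T$, so there are no non-zero maps between $S_i$ and
$T$ in either direction. This gives (b). By proposition~\ref{count}(2), the existence
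of $T$ also shows that
\begin{equation} \label{nonsplit}
\Ext^1_A(U,V) \neq 0 \qquad \text{for all non-zero $U,V$ with } [U]+[V] = \alpha.
\end{equation}

If (a) fails, choose a vertex of $\Gamma$ from which not all of $\Gamma$ can be reached
by paths in $\Gamma$. Let $\eta$ be the restriction of $\epsilon$ to the vertices which
can be reached, and put $\zeta = \epsilon - \eta$. No arrow leads from $\supp(\eta)$ to
$\supp(\zeta)$, so $\Ext^1_A(M_{\eta},M_{\zeta}) = 0$, contradicting (\ref{nonsplit}).

If (c) fails, let $\eta$ be $1$ on the cycle $\Gamma$ and $0$ elsewhere, so that
$\zeta = \epsilon - \eta \neq 0$. The vector $\eta$ is admissible, so $[\eta]$ is
simple by the first half of the proof. We have $\chi_1(\eta,\delta_j) = 0$ for all $j$
in $\Gamma$, so $\chi_1(\eta,\eta) = \chi_1(\eta,\zeta) = 0$. Lemma~\ref{many} provides
a module $S$ with $[S] = [\eta]$ and $\Hom_A(S,M_{\zeta}) = 0$. Then also
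$\Ext^1_A(S,M_{\zeta}) = 0$, again contradicting (\ref{nonsplit}).
\end{proof}

For a path algebra, proposition~\ref{simple} is the classification of
\cite{LBProcesi} and \cite{DomokosZubkov}. Thus the admissible vectors are precisely
the dimension vectors of the simple representations of $Q_1(A)$.

\begin{theorem} \label{main}
Let $A$ be a qurve over an algebraically closed field. The one-quiver setting
$(Q_1(A),\alpha_1(A))$ determines the simple dimension vectors of $A$ and the local
quiver settings of all semi-simple $A$-modules, as follows.
\begin{enumerate}
\item The dimension vector $[\epsilon]$ is simple if and only if $\epsilon$ is
admissible.
\item Let $M = T_1^{\oplus e_1} \oplus \hdots \oplus T_l^{\oplus e_l}$ with the $T_r$
simple and pairwise non-isomorphic, and choose any vectors $\epsilon^{(r)}$ with
$[T_r] = [\epsilon^{(r)}]$. Then $\dim T_r = \epsilon^{(r)} \cdot \alpha_1(A)$, and the
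number of arrows from $r$ to $s$ in $Q_M$ is
\[
\dim \Ext^1_A(T_r,T_s) = \delta_{rs} - \chi_1(\epsilon^{(r)},\epsilon^{(s)}).
\]
\item A list $(e_1,\epsilon^{(1)};\hdots;e_l,\epsilon^{(l)})$ with all $e_r \geq 1$
comes from a module $M$ as in (2) if and only if all $\epsilon^{(r)}$ are admissible
and no unit vector at a vertex without loops occurs twice.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is proposition~\ref{simple}. Part (2) follows from the definition of
$\alpha_1(A)$, from (\ref{pullback}) and from Schur's lemma.

The conditions in (3) are necessary by (1) and (2), since a repeated unit vector at a
vertex without loops would give $-1$ arrows. Conversely, assume that they hold. Take
$T_r = S_i$ whenever $\epsilon^{(r)} = \delta_i$ for a vertex $i$ without loops. Every
other admissible vector $\epsilon$ has $\chi_1(\epsilon,\epsilon) \leq 0$. So by (1)
and lemma~\ref{many} the remaining $T_r$ can be chosen one at a time, each
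non-isomorphic to those already chosen.
\end{proof}

\begin{example}
Let $A = \ell SL_2(\Z)$ in characteristic different from $2$ and $3$. According to
\cite[\S 7]{Qurves}, $Q_1(A)$ consists of two hexagons in which neighbouring vertices
are joined by one arrow in each direction, and all $|\beta_i| = 1$. The only full
subquivers which are oriented cycles are the pairs of neighbours. So, apart from the
unit vectors, $[\epsilon]$ is simple exactly when $\supp(\epsilon)$ is connected,
$\epsilon_i \leq \epsilon_{i-1} + \epsilon_{i+1}$ around the hexagon, and $\epsilon$ is
not $e(\delta_i + \delta_{i+1})$ with $e \geq 2$.
\end{example}

\section*{Appendix : The \'etale local model}

The proof of theorem~\ref{main} is complete. Its geometric meaning is that
$(Q_M,\alpha_M)$ describes $\rep_n A$ near the orbit of $M$, a fact which
\cite{Qurves} quotes from \cite{LBnagatn}. We include a proof in every characteristic.
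The construction is the elementary first step of \cite{Luna}, with complements taken as
bimodules over a semi-simple algebra, as in \cite{CBnormal}. We do not need, and do not
reprove, the deeper part of Luna's theorem, which concerns quotient varieties.

Let $M$ be as in theorem~\ref{main}(2), of dimension $n$. Put
$E = \End_A(M) = \prod_r M_{e_r}(\ell)$ and $H = E^{\times} = GL(\alpha_M)$. Up to
conjugation, the embedding $H \subset GL_n$ depends only on the numbers $e_r$ and
$\dim T_r$. So the model below is determined by the data of theorem~\ref{main}.

\begin{proposition}
There are a $GL_n$-variety $X$, a point $x \in X$ with stabilizer $H$, and equivariant
\'etale maps
\[
\rep_n A \longleftarrow X \longrightarrow GL_n \times^H \rep_{\alpha_M} Q_M
\]
which send $x$ to $M$ and to the class of $(1,0)$ respectively.
\end{proposition}

\begin{proof}
View $\rep_n A$ inside the $E$-bimodule $L = M_n(\ell)^m$. The tangent space
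$\Der(M,M)$ and its subspace $I \simeq M_n(\ell)/E$ of inner derivations are
sub-bimodules. As $E \otimes E^{op}$ is semi-simple, there are bimodule decompositions
\[
\Der(M,M) = I \oplus N \qquad \text{and} \qquad L = I \oplus N \oplus K,
\]
and these are stable under conjugation by $H$. By (\ref{four}) we have isomorphisms of
$H$-modules
\[
N \simeq \Ext^1_A(M,M) \simeq \bigoplus_{r,s} \Ext^1_A(T_r,T_s) \otimes
\Hom_{\ell}(\ell^{e_r},\ell^{e_s}) \simeq \rep_{\alpha_M} Q_M.
\]
The affine subspace $M + (N \oplus K)$ meets $\rep_n A$ transversally at $M$. So their
scheme-theoretic intersection $Y$, which is $H$-stable, is smooth at $M$ with tangent
space $N$. The action of $GL_n$ and the $H$-equivariant projection $Y \to N$,
$M + u + v \mapsto u$ (for $u \in N$, $v \in K$), give equivariant maps
\[
\rep_n A \longleftarrow GL_n \times^H Y \longrightarrow GL_n \times^H N.
\]
At the class $x$ of $(1,M)$ the middle term is smooth, with tangent space
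$M_n(\ell)/E \oplus N \simeq I \oplus N$, and both differentials are isomorphisms. Take
for $X$ the $GL_n$-stable open set on which both maps are \'etale.
\end{proof}

\end{document}
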